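\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\X{\mathsf{X}}
\newcommand\Z{\mathsf{Z}}
\newcommand\G{\mathcal{G}}
\newcommand\Gb{\overline{\mathcal{G}}}
\newcommand\V{\mathcal{V}}
\newcommand\T{\mathsf{T}}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}{\bf
Regularization of the $n$-body problem in Hofer's metric\\
through all collision and non-collision singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
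The Newtonian $n$-body problem does not have a global flow, but it acquires
one as soon as the potential is smoothed. We prove that the smoothed flows
converge, locally in Hofer's metric, when the smoothing is removed. This holds
for every number of bodies, all masses and every dimension. The rate is a power
of the smoothing length, and the limit is the same for all smoothings in a
natural class.

The limit is a one-parameter group of isometric automorphisms of the completed
Hamiltonian group, and it agrees with Newton's flow wherever that flow exists.
In particular the $n$-body Hamiltonian generates a dynamics on Humili\`ere's
completion, although its singular set is coisotropic. The results hold for the
potentials $|x|^{-\alpha}$ with $0<\alpha<2$. We show that convergence fails
for $\alpha=2$.
\end{abstract}

\section{Introduction}\label{s:1}

The $n$-body problem is the system of equations
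\begin{align}\label{:11}
\ddot q_i=\sum_{j\ne i} m_j\frac{q_j-q_i}{|q_j-q_i|^3}\qquad(i=1,\dots,n)
\end{align}
for points $q_i\in\R^d$ with masses $m_i>0$. Its solutions may cease to exist
in finite time. Binary collisions can be removed by a change of variables
\cite{moser}, but the other singularities are much worse. Siegel \cite{siegel}
showed that a solution ending in a triple collision has in general no real
analytic continuation. McGehee \cite{mc1} showed that, for some masses, no
continuation depends continuously on the initial data. Xia \cite{xia} and Xue
\cite{xue} constructed solutions, for $n=5$ and $n=4$, which become unbounded
in finite time without any collision.

The usual remedy is to replace $1/|x|$ by a smooth function such as
\begin{align}\label{:12}
v_\delta(x)=(|x|^2+\delta^2)^{-1/2}.
\end{align}
One then has a global Hamiltonian flow $\varphi^t_\delta$. The study of the
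limit $\delta\to0$ as a method of regularization goes back to De Giorgi
\cite{dg}. Our first question is the basic one about this method.

\medskip
{\sf Do the smoothed flows converge for all times, and is the limit
independent of the smoothing?}
\medskip

The answer depends on the topology. For two bodies, Bellettini, Fusco and
Gronchi \cite{bfg} classified the limits of smoothed solutions; see also
\cite{ct}. Already there the convergence is not locally uniform. If $n\le4$
and $d=3$, almost every solution of \eqref{:11} is global by Saari's theorem
\cite{saari}, so the flows converge almost everywhere. For general $n$, almost
everywhere global existence is the first problem of Simon's list \cite{simon};
see \cite{qu} for recent partial results. To our knowledge no convergence
theorem has been available for general $n$ beyond the first singularity. This
contrasts with quantum mechanics, where Kato's theorem \cite{kato} provides a
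canonical global dynamics for every $n$.

Symplectic topology offers two other metrics, Hofer's metric \cite{hofer} and
the weaker spectral metric $\gamma$ of Viterbo \cite{v1}. Humili\`ere
\cite{hum} studied the $\gamma$-completion of the Hamiltonian group, and found
that it contains flows of some singular Hamiltonians. Which singular
Hamiltonians have such flows is a problem taken up again in \cite{v2}. Our
second question is this problem for celestial mechanics.

\medskip
{\sf Does the $n$-body Hamiltonian generate a dynamics on the completed
Hamiltonian group?}
\medskip

The known criteria require a small singular set. In $\R^{2N}$, Humili\`ere
treats compact singular submanifolds of dimension at most $N-2$, and certain
Hamiltonians with values in $\R\cup\{+\infty\}$ that vanish at infinity.
Viterbo \cite[Section 10]{v2} treats singular sets that are nowhere
$\gamma$-coisotropic. These results do not cover even two bodies. The collision
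set is a union of coisotropic subspaces, and the momenta are unbounded along
singular solutions.

We answer both questions affirmatively, in Hofer's metric and hence also for
$\gamma$. There is no restriction on $n$, $d$ or the masses. One consequence
can be stated without symplectic notions. Take any initial state in a given
bounded set, and two smoothings of length at most $\delta$. After moving the
initial state by at most $C\delta^{\kappa/2}$ for each of the two systems, one
can make their states at a given time exactly equal. Here $\kappa>0$, and the
initial state may lead to any kind of singularity.

The proof does not classify singularities. We sort the smoothed orbits by
their state at the final time only. The final states in which two bodies are
close form a set of small displacement energy. Along every other orbit we bound
the potential in $L^{1+\e}(dt)$, by a reverse H\"older inequality for the
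kinetic energy which is uniform in the smoothing.

Section~\ref{s:2} contains the statements, and Section~\ref{s:3} two lemmas on
Hofer's norm. The main estimate is proved in Section~\ref{s:4}, apart from the
$L^{1+\e}$ bound, which is the subject of Section~\ref{s:5}. The limit dynamics
is constructed in Section~\ref{s:6}. Section~\ref{s:7} treats the inverse
square potential.

\section{Set up and the main results}\label{s:2}

Fix $n\ge2$, $d\ge1$ and positive masses. Let $\X=(\R^d)^n$ with the inner
product $\langle q,q'\rangle=\sum_i m_i\,q_i\cdot q_i'$. Norms and gradients on
$\X$ refer to this product, and those on $\R^d$ are Euclidean. We set
\[
r(q)=\min_{i<j}|q_i-q_j| .
\]
The phase space is $\Z=\X\times\X$ with its standard symplectic structure. A
function $F$ on $\Z$ generates the equations $\dot q=\nabla_pF$,
$\dot p=-\nabla_qF$. Let $B_R=\{|q|^2+|p|^2\le R^2\}$. To a pair potential $v$
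we associate
\begin{align}\label{:21}
V(q)=\sum_{i<j}m_im_j\,v(q_i-q_j),\qquad H(q,p)=\tfrac12|p|^2-V(q).
\end{align}
The choice $v(x)=1/|x|$ gives \eqref{:11}.

Let $0<\beta<2$ and $M>0$. We denote by $\V=\V(\beta,M)$ the set of smooth
functions $v:\R^d\to(0,\infty)$ such that
\begin{align}\label{:22}
|x|\,|\nabla v(x)|\le\beta v(x)\quad(x\ne0),\qquad v(x)\le M\quad(|x|\ge1).
\end{align}
Integration along rays gives
\begin{align}\label{:23}
v(x)\le M\max\{1,|x|^{-\beta}\}.
\end{align}
Each $v\in\V$ has a bounded gradient, so $H$ generates a global flow
$\varphi_v^t$. We compare potentials with values in $(0,\infty]$ by
\[
\dist(v,v')=\sup_{x\in\R^d}\Bigl|\frac1{1+v(x)}-\frac1{1+v'(x)}\Bigr|.
\]
A small value of $\dist(v,v')$ gives no bound on $\sup|v-v'|$.

\begin{dfn}
A {\em singular potential} is a smooth function
$u:\R^d\setminus\{0\}\to(0,\infty)$ which satisfies \eqref{:22} for some
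$\beta<2$ and $M$, and tends to $u(0):=\infty$ at the origin. A {\em smoothing}
of $u$ is a sequence $(v_k)$, contained in one class $\V(\beta',M')$, such that
$\dist(v_k,u)\to0$ and $v_k\to u$ in $C^1_{\rm loc}(\R^d\setminus\{0\})$.
\end{dfn}

\begin{ex}[Plummer softening]
Let $u=|x|^{-\alpha}$ with $0<\alpha<2$. The functions
$(|x|^2+\delta^2)^{-\alpha/2}$ lie in $\V(\alpha,1)$ and give a smoothing as
$\delta\to0$. For $\alpha=1$ their distance from $u$ is at most $\delta$.
\end{ex}

\begin{ex}[convolution]
Let $d=3$ and $u=1/|x|$. Convolve $u$ with a smooth radial probability density
supported in $\{|x|\le\delta\}$. By Newton's shell theorem the result lies in
$\V(1,1)$, and its distance from $u$ is at most $\delta$.
\end{ex}

\begin{ex}[truncation]
Every singular potential has a smoothing. Take $v_k=f_k(u)$, where $f_k$ is
smooth and concave, $f_k(y)=y$ for $y\le k$, and $f_k$ is constant for
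$y\ge k+1$. Then \eqref{:22} is preserved because $0\le yf_k'(y)\le f_k(y)$.
\end{ex}

For $W\subset\Z$ let $\G(W)$ be the group of time-one maps of smooth
Hamiltonians $F$ with compact support in $[0,1]\times W$, and let $\G=\G(\Z)$.
Hofer's norm is
\[
\|\psi\|=\inf\Bigl\{\int_0^1(\max F_s-\min F_s)\,ds\ ;\
F\text{ generates }\psi\Bigr\}.
\]
It is symmetric, subadditive, and invariant under conjugation by every
symplectic diffeomorphism of $\Z$. We use the following theorem of Hofer.

\begin{lem}[\cite{hofer}; {\cite[Chapter 5]{hz}}]\label{l:hofer}
If $\psi\in\G$ and $\psi(W)\cap W=\emptyset$ for an open ball $W$ of radius
$\rho$, then $\|\psi\|\ge\pi\rho^2$. In particular $\|\psi^{-1}\psi'\|$ is a
bi-invariant metric on $\G$.
\end{lem}

The completion $\Gb$ of $\G$ is therefore a group with a bi-invariant metric.
The flows $\varphi^t_v$ do not have compact support, so we compare them on
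bounded sets of initial states. Here is our main result.

\begin{thm}\label{t:main}
There is $\kappa>0$, depending only on $n$, the masses and $\beta$, with the
following property. For all $R,T>0$ there is a constant $c_1$ such that, for
all $v,v'\in\V(\beta,M)$ and $|t|\le T$, some $\theta\in\G$ satisfies
\begin{align}\label{:24}
\varphi^t_{v'}=\theta\circ\varphi^t_v\ \text{ on }B_R,\qquad
\|\theta\|\le c_1\dist(v,v')^\kappa .
\end{align}
\end{thm}

No initial state is excluded from $B_R$. The statement made in the
introduction is the next corollary.

\begin{cor}\label{c:shadow}
For all $R,T>0$ there is a constant $c_2$ with the following property. Let
$v,v'\in\V(\beta,M)$ and $c_2\dist(v,v')^{\kappa/2}<\rho\le1$. Then for every
$z\in B_R$ and $|t|\le T$ there are $z_1,z_2$ within distance $\rho$ of $z$
such that $\varphi_v^t(z_1)=\varphi^t_{v'}(z_2)$.
\end{cor}

A symplectic flow is determined by its action on $\G$ by conjugation, as a
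quantum evolution is determined up to a phase by its action on observables. We
describe the limit dynamics in this form. For a singular potential $u$ let
$\varphi_u^t$ denote the local flow on $\{r(q)>0\}$.

\begin{thm}\label{t:limit}
Let $u$ be a singular potential and $(v_k)$ a smoothing of $u$.
\begin{enumerate}
\item[\rm(1)] For every $\psi\in\G$ the limit
\[
A_t(\psi)=\lim_{k\to\infty}\varphi^t_{v_k}\,\psi\,\varphi^{-t}_{v_k}
\]
exists in $\Gb$, locally uniformly in $t\in\R$. It does not depend on the
smoothing.
\item[\rm(2)] The maps $A_t$ extend to isometric automorphisms of $\Gb$. They
satisfy $A_{t+s}=A_tA_s$, and $t\mapsto A_t(\psi)$ is continuous for every
$\psi\in\Gb$.
\item[\rm(3)] Let $K$ be a compact set on which $\varphi_u^t$ is defined. If
$\psi$ is generated by a Hamiltonian $F$ supported in $K$, then $A_t(\psi)$ is
the element of $\G$ generated by $F\circ\varphi_u^{-t}$, extended by zero.
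\item[\rm(4)] For all $R$ and $t$ there are $\Phi_k\in\G$ which equal
$\varphi^t_{v_k}$ on $B_R$ and converge to some $\Phi\in\Gb$. We have
$A_t(\psi)=\Phi\psi\Phi^{-1}$ for all $\psi\in\G(B_R)$.
\end{enumerate}
The same assertions hold in Humili\`ere's completion of $\G$ for the metric
$\gamma$.
\end{thm}

The limit also gives information on individual states. Let $z,z'$ be states
without collision. We call $z'$ a {\em universal continuation} of $z$ at time
$t$ if, for {\em every} smoothing $(v_k)$ of $u$, there are $z_k\to z$ with
$\varphi^t_{v_k}(z_k)\to z'$. No passage to a subsequence is allowed. If
$\varphi^t_u(z)$ is defined, it is clearly the only universal continuation.

\begin{thm}\label{t:univ}
For every singular potential and every $t\in\R$, the states that have a
universal continuation at time $t$ are dense in $\Z$.
\end{thm}

The restriction $\beta<2$ cannot be relaxed to $\beta\le2$.

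\begin{thm}\label{t:sharp}
Let $n=d=2$, $m_1=m_2=2$ and $u=|x|^{-2}$. There is a sequence $(v_k)$ which
has all the properties of a smoothing, with $\beta'=2$, and there is
$\psi\in\G$, such that $\varphi^1_{v_k}\psi\varphi^{-1}_{v_k}$ is not a Cauchy
sequence in Hofer's metric.
\end{thm}

\begin{rem}
Convergence in Hofer's metric does not imply convergence almost everywhere, and
our theorems do not solve Simon's problem. Nor do we claim that $A_t$ is
induced by a map of $\Z$.
\end{rem}

\begin{prob}
(1) Does Theorem~\ref{t:main} extend to Coulomb charges of both signs? Our
proof uses that all terms of $V$ are positive.\\
(2) For the smoothing \eqref{:12}, can one take the exponent $\kappa=1/2$,
which is suggested by scaling?
\end{prob}

\section{Preliminary}\label{s:3}

We write $[g,h]=ghg^{-1}h^{-1}$. Conjugation invariance gives
\begin{align}\label{:31}
\|[g,h]\|\le2\min\{\|g\|,\|h\|\}.
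\end{align}
If compactly supported Hamiltonians $F$ and $F'$ generate isotopies $a_s$ and
$a'_s$, $0\le s\le\sigma$, then $a_s^{-1}a_s'$ is generated by
$(F'_s-F_s)\circ a_s$. Hence
\begin{align}\label{:32}
\|a_\sigma^{-1}a'_\sigma\|\le2\int_0^\sigma\sup|F'_s-F_s|\,ds .
\end{align}

The first lemma is a form of Sikorav's trick \cite{sik}; see also
\cite[Section 5.6]{hz}. The bound does not involve the size of the
Hamiltonian.

\begin{lem}\label{l:sik}
Let $K\subset\Z$ be compact and $E>0$. Suppose that for every $m$ there is
$h\in\G$ with $\|h\|\le E$ such that $K,h(K),\dots,h^m(K)$ are pairwise
disjoint. Then $\|a\|\le2E$ for all $a\in\G(K)$.
\end{lem}

\begin{proof}
Let $F$ be supported in $K$ and generate the isotopy $a_s$, with $a_1=a$. Fix
$m$ and the corresponding $h$. Put $b_j=a_{1-j/m}$, so that $b_0=a$ and
$b_m=\mathrm{id}$, and let $g=\prod_{j=0}^m h^jb_jh^{-j}$. Maps with disjoint
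supports commute, so
\[
[g,h]=a\prod_{j=1}^m h^j\,b_jb_{j-1}^{-1}\,h^{-j}.
\]
Each $b_jb_{j-1}^{-1}$ is the time-one map of a Hamiltonian supported in $K$
and bounded by $m^{-1}\sup|F|$. The product over $j$ is generated by a sum of
Hamiltonians with this bound and with disjoint supports. Its norm is thus at
most $2m^{-1}\sup|F|$. By \eqref{:31} we get $\|a\|\le2E+2m^{-1}\sup|F|$. Now
let $m\to\infty$.
\end{proof}

The second lemma is the standard formula for the variation of a flow, with a
cut-off. Fix a smooth function $\chi:\Z\to[0,1]$ which is supported in
$B_{R+1}$ and equals $1$ on a neighborhood of $B_R$.

\begin{lem}\label{l:var}
Let $v_s\in\V$, $0\le s\le\sigma$, be smooth in $(s,x)$. Let $V_s$, $H_s$ and
$\varphi_s^t$ be the associated potentials, Hamiltonians and flows. For fixed
$t$ define $G_s:\Z\to\R$ by
\begin{align}\label{:33}
G_s(\varphi_s^t(z))=-\chi(z)\int_0^t(\partial_sV_s)(q(\tau))\,d\tau,
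\qquad(q(\tau),p(\tau))=\varphi_s^\tau(z).
\end{align}
Then $G$ is smooth and compactly supported. The isotopy $\theta_s$ that it
generates satisfies $\varphi_s^t=\theta_s\circ\varphi_0^t$ on $B_R$.
\end{lem}

\begin{proof}
The first assertion is clear. Write $X_f$ for the vector field of $f$.
Variation of constants gives
\[
\partial_s\varphi_s^t(z)=\int_0^t
D\varphi_s^{t-\tau}\,X_{\partial_sH_s}(\varphi_s^\tau(z))\,d\tau .
\]
A symplectic map $\varphi$ carries $X_f$ to $X_{f\circ\varphi^{-1}}$. So the
right hand side is the value at $\varphi_s^t(z)$ of the vector field of
$\int_0^t\partial_sH_s\circ\varphi_s^{\tau-t}d\tau$. This function equals $G_s$
near $\varphi^t_s(B_R)$. Hence, for $z\in B_R$, the curves
$s\mapsto\varphi_s^t(z)$ and $s\mapsto\theta_s(\varphi_0^t(z))$ solve the same
initial value problem.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:4}

From now on $C$ and $c_3,c_4,\dots$ denote constants that depend only on $n$,
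the masses, $\beta$, $M$, $R$ and $T$. The value of $C$ may change from line to
line. The analytic input is the following proposition, proved in
Section~\ref{s:5}. Its assumptions concern only the two ends of the orbit.

\begin{prop}\label{p:int}
There is $\e\in(0,1]$, depending only on $n$, the masses and $\beta$, with the
following property. Let $v\in\V$ and $0<t\le T$. Let $q$ be a solution of
$\ddot q=\nabla V(q)$ with energy $H$, and let $\Lambda>0$ satisfy
\begin{align}\label{:41}
\max\{|H|,\ |q(0)|^2,\ |\dot q(0)|^2,\ |\dot q(t)|^2\}\le\Lambda .
\end{align}
Then
\[
\int_0^tV(q(\tau))^{1+\e}\,d\tau\le c_3\Lambda^{1+\e}.
\]
\end{prop}

Since $V>0$, the energy is at most $(R+1)^2/2$ on $B_{R+1}$. It is conserved,
and it is at least $-V(q)$ at the point $(q,p)$. By \eqref{:23} there is
therefore $c_4\ge(R+1)^2$ such that
\begin{align}\label{:42}
\max\{|p|^2,|H(q,p)|\}\le c_4\max\{1,r(q)^{-\beta}\}
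\quad\text{for }(q,p)\in\varphi_v^t(B_{R+1}),
\end{align}
for all $v\in\V$ and all $t$. For $0<\eta\le1$ we set
\[
\T_\eta=\{(q,p)\in\Z\ ;\ r(q)\le\eta,\ |p|^2\le c_4\,r(q)^{-\beta}\},
\]
with no condition on $p$ when $r(q)=0$.

\begin{lem}\label{l:tight}
We have $\|a\|\le c_5\,\eta^{1-\beta/2}$ for every $a\in\G(\T_\eta)$.
\end{lem}

\begin{proof}
Let $K\subset\T_\eta$ be compact and $P=\max_K|p|$. We check the assumption of
Lemma~\ref{l:sik}. Since $\beta<2$, there is a smooth, compactly supported
function $f\ge0$ on $\R$ such that
\[
f(y)\ge1+\min\{P,\sqrt{c_4}\,|y|^{-\beta/2}\}\quad(|y|\le\eta),\qquad
\int_\R f\le C\eta^{1-\beta/2},
\]
where $C$ does not depend on $P$. Fix a unit vector $e\in\R^d$, and put
\[
\xi=(e,2e,\dots,ne)\in\X,\qquad
g(q)=\sum_{i<j}\int_{-\infty}^{e\cdot(q_j-q_i)}f(y)\,dy .
\]
Then $0\le g\le C\eta^{1-\beta/2}$, and
\[
\langle\nabla g(q),\xi\rangle=\sum_{i<j}(j-i)\,f(e\cdot(q_j-q_i)).
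\]
All terms are non-negative. For a closest pair we have
$|e\cdot(q_j-q_i)|\le r(q)$. Keeping only the term of this pair we obtain
\begin{align}\label{:43}
\langle\nabla g(q),\xi\rangle>|p|\qquad\text{for all }(q,p)\in K .
\end{align}

The Hamiltonian $-2|\xi|g(q)$ has the time-one map
$h_0(q,p)=(q,p+2|\xi|\nabla g(q))$. Suppose that $(q,p)$ and
$(q,p')=h_0^j(q,p)$ both lie in $K$ for some $j\ge1$. Applying \eqref{:43} to
both points gives
\[
\langle p'-p,\xi\rangle=2j|\xi|\langle\nabla g(q),\xi\rangle
>|\xi|(|p|+|p'|),
\]
which is impossible. So the sets $h_0^j(K)$, $j\ge0$, are pairwise disjoint.

Given $m$, multiply the Hamiltonian by a cut-off function with values in
$[0,1]$ which equals $1$ near the trajectories of $K$ up to time $m$. Its
time-one map $h\in\G$ satisfies $\|h\|\le C\eta^{1-\beta/2}$ and $h^j=h_0^j$ on
$K$ for $j\le m$. Lemma~\ref{l:sik} now applies.
\end{proof}

We next deform a potential to a bounded one. For $v\in\V$ and $0\le s\le1$ let
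\[
v_s=\frac{v}{1+sv}.
\]
Then $v_s\le v$ and $\nabla v_s=\nabla v/(1+sv)^2$, so $v_s\in\V$. Since
$v_s\le1/s$, we have
\begin{align}\label{:44}
|\partial_sv_s|=v_s^2\le s^{\e-1}v_s^{1+\e}\qquad(s>0).
\end{align}

\begin{lem}\label{l:trunc}
Let $v\in\V$, $0<t\le T$ and $0<\sigma\le1$. There is $\theta\in\G$ such that
\[
\varphi^t_{v_\sigma}=\theta\circ\varphi_v^t\ \text{ on }B_R,\qquad
\|\theta\|\le c_6\,\sigma^{\e(2-\beta)/16}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:var} to the family $(v_s)_{0\le s\le\sigma}$, and let
$\theta=\theta_\sigma$. Let $0<\eta\le1$. Choose a smooth function
$\zeta:\X\to[0,1]$ which equals $1$ on $\{r\le\eta/2\}$ and $0$ on
$\{r\ge\eta\}$, and write
\[
G_s=\zeta G_s+(1-\zeta)G_s .
\]
A splitting of this kind, into a part with symplectically small support and a
uniformly small part, is used for $\gamma$ in \cite[Section 3.1]{hum}.

By \eqref{:42}, the Hamiltonian $\zeta G$ is supported in a compact subset of
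$\T_\eta$. The map $a$ that it generates over $[0,\sigma]$ satisfies
$\|a\|\le c_5\eta^{1-\beta/2}$ by Lemma~\ref{l:tight}.

Now consider a point $\varphi_s^t(z)$ at which $(1-\zeta)G_s\ne0$. Then
$z\in B_{R+1}$, and the orbit of $z$ has $r(q(t))>\eta/2$. By \eqref{:42} this
orbit satisfies \eqref{:41} with $\Lambda=4c_4\eta^{-\beta}$. From \eqref{:44}
we have $|\partial_sV_s|\le Cs^{\e-1}V_s^{1+\e}$. So \eqref{:33} and
Proposition~\ref{p:int}, applied to $v_s$, give
\[
\sup|(1-\zeta)G_s|\le Cs^{\e-1}\eta^{-\beta(1+\e)}\le Cs^{\e-1}\eta^{-4}.
\]
This is integrable at $s=0$. By \eqref{:32},
\[
\|\theta\|\le\|a\|+\|a^{-1}\theta\|
\le c_5\eta^{1-\beta/2}+C\sigma^\e\eta^{-4}.
\]
The choice $\eta=\sigma^{\e/8}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Conjugation by $(q,p)\mapsto(q,-p)$ reverses time, and preserves $B_R$, $\G$
and the norm. So we may assume $t>0$. We may also assume
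$\delta:=\dist(v,v')\in(0,1]$. Let $\sigma=\delta^{1/3}$. Then
\[
|v_\sigma-v'_\sigma|=\frac{|v-v'|}{(1+\sigma v)(1+\sigma v')}
\le\sigma^{-2}\delta=\sigma .
\]
The set $\V$ is convex. Apply Lemma~\ref{l:var} to the segment from $v_\sigma$
to $v'_\sigma$, parametrized by $[0,1]$. The Hamiltonian \eqref{:33} is then
bounded by $C\sigma$. We obtain $\theta_2\in\G$ with
$\varphi^t_{v'_\sigma}=\theta_2\circ\varphi^t_{v_\sigma}$ on $B_R$ and
$\|\theta_2\|\le C\sigma$.

Let $\theta_1$ and $\theta_3$ be given by Lemma~\ref{l:trunc} for $v$ and $v'$.
Then $\theta=\theta_3^{-1}\theta_2\theta_1$ satisfies \eqref{:24} with
$\kappa=\e(2-\beta)/48$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:shadow}]
Take $\theta$ and $c_1$ from Theorem~\ref{t:main} for the ball $B_{R+1}$, and
let $c_2=\sqrt{c_1/\pi}$. The map
$\tilde\theta=\varphi_v^{-t}\theta\varphi_v^t\in\G$ has norm less than
$\pi\rho^2$, and it equals $\varphi_v^{-t}\varphi_{v'}^t$ on $B_{R+1}$. By
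Lemma~\ref{l:hofer}, the open ball of radius $\rho$ around $z$ contains points
$z_1,z_2$ with $z_1=\tilde\theta(z_2)$.
\end{proof}

\section{Proof of Proposition \ref{p:int}}\label{s:5}

Let $q$, $t$ and $\Lambda$ be as in the proposition. By \eqref{:22} and the
conservation of energy,
\begin{align}\label{:51}
\langle q,\nabla V(q)\rangle\ge-\beta V(q),\qquad
V(q)=\tfrac12|\dot q|^2-H\le\tfrac12|\dot q|^2+\Lambda .
\end{align}
The first inequality holds separately for each term of $V$.

\begin{lem}\label{l:action}
We have $S:=\int_0^t|\dot q|^2d\tau\le C\Lambda$.
\end{lem}

\begin{proof}
From \eqref{:51} we get the Lagrange--Jacobi inequality
\[
\frac{d}{d\tau}\langle q,\dot q\rangle\ge(1-\beta/2)|\dot q|^2-2\Lambda .
\]
We integrate it, using \eqref{:41} and $|q(t)|\le\sqrt\Lambda+\sqrt{TS}$. This
gives
\[
(1-\beta/2)S\le2\Lambda+\sqrt{T\Lambda S}+2T\Lambda,
\]
and the lemma follows.
\end{proof}

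Define a function on $\R$ by
\[
w(\tau)=\Lambda+|\dot q(\tau)|^2\quad(0\le\tau\le t),\qquad
w(\tau)=\Lambda\quad\text{otherwise}.
\]
For a compact interval $J$, let $2J$ be the concentric interval of twice the
length, and let $(f)_J$ be the mean of $f$ over $J$. The next lemma is the
reverse H\"older inequality. We prove it by applying the Lagrange--Jacobi
inequality inside clusters, as is done for von Zeipel's theorem \cite{mc2}.
The clusters are chosen at the scale of the distance travelled during $2J$.

\begin{lem}\label{l:rh}
There is $c_7$, depending only on $n$, the masses and $\beta$, such that
\[
(w)_J\le c_7\bigl((\sqrt w\,)_{2J}\bigr)^2
\qquad\text{for every compact interval }J\subset\R .
\]
\end{lem}

\begin{proof}
In this proof the constants depend only on $n$, the masses and $\beta$. Put
\[
\ell=|J|,\qquad a=(\sqrt w\,)_{2J},\qquad D=2\ell a,\qquad J^*=2J\cap[0,t].
\]
Then $\Lambda\le a^2$ and $\int_{J^*}|\dot q|\le D$. It is enough to prove
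\begin{align}\label{:52}
\int_{J\cap[0,t]}|\dot q|^2\,d\tau\le C\ell a^2,
\end{align}
and we may assume that $J$ meets $[0,t]$.

\smallskip
{\em Step 1: two times of moderate speed.}
There are $\tau_1\le\tau_2$ in $J^*$ such that
\begin{align}\label{:53}
J\cap[0,t]\subset[\tau_1,\tau_2],\qquad
|\dot q(\tau_1)|\le4a,\qquad|\dot q(\tau_2)|\le4a .
\end{align}
Indeed, the mean of $\sqrt w$ over the left quarter of $2J$ is at most $4a$. If
this quarter lies in $[0,t]$, we choose $\tau_1$ in it with
$\sqrt{w(\tau_1)}\le4a$. If it does not, then $0\in2J$, and $\tau_1=0$ works by
\eqref{:41}. We choose $\tau_2$ in the same way on the right.

\smallskip
{\em Step 2: clusters.}
Let $\mu=2/\sqrt{\min_im_i}$. Each vector $q_i-q_j$ moves by at most $\mu D$
during $J^*$. Join $i$ and $j$ by an edge if
$|q_i(\tau_1)-q_j(\tau_1)|\le2\mu D$, and call the connected components
clusters. Let $\Pi$ be the orthogonal projection of $\X$ which replaces each
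$q_i$ by the center of mass of its cluster. Put $y=q-\Pi q$. Every cluster has
diameter at most $2n\mu D$ during $J^*$, so
\begin{align}\label{:54}
|y|\le CD\quad\text{on }J^*.
\end{align}

Write $V=V_{\rm in}+V_{\rm ex}$, where $V_{\rm in}$ is the sum over pairs in
the same cluster. Let $x=q_i-q_j$ for a pair in different clusters. For
$\tau\in J^*$, the segment from $x(\tau_1)$ to $x(\tau)$ has length at most
$\mu D$ and stays at distance at least $\mu D$ from the origin. By
\eqref{:22},
\[
v(x(\tau))\le e^\beta v(x(\tau_1)),\qquad
|\nabla v(x(\tau))|\le\frac{\beta}{\mu D}\,v(x(\tau)).
\]
By \eqref{:51} and \eqref{:53} we have $V(q(\tau_1))\le9a^2$. All terms of $V$
are positive, so summing over the pairs gives
\begin{align}\label{:55}
|\nabla V_{\rm ex}(q)|\le Ca^2/D\quad\text{on }J^*.
\end{align}
The function $V_{\rm in}$ is invariant under translations of each cluster.
Hence $\Pi\nabla V_{\rm in}=0$ and $\Pi\ddot q=\Pi\nabla V_{\rm ex}$. It follows
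that
\begin{align}\label{:56}
|\Pi\dot q|\le4a+2\ell\cdot Ca^2/D\le Ca\quad\text{on }J^*.
\end{align}

\smallskip
{\em Step 3: the internal motion.}
Using $\Pi\nabla V_{\rm in}=0$ and \eqref{:51} we find
\[
\langle y,\nabla V_{\rm in}\rangle=\langle q,\nabla V_{\rm in}\rangle
\ge-\beta V_{\rm in}\ge-\beta V\ge-\tfrac\beta2|\dot q|^2-2a^2 .
\]
Together with \eqref{:54}, \eqref{:55} and \eqref{:56}, this shows that on
$J^*$
\begin{align*}
\frac{d}{d\tau}\langle y,\dot y\rangle
&=|\dot q|^2-|\Pi\dot q|^2+\langle y,\nabla V_{\rm in}\rangle
+\langle y,\nabla V_{\rm ex}\rangle\\
&\ge(1-\beta/2)|\dot q|^2-Ca^2 .
\end{align*}
Integrate from $\tau_1$ to $\tau_2$. By \eqref{:53} and \eqref{:54} the
boundary terms are at most $CDa=2C\ell a^2$. This proves \eqref{:52}.
\end{proof}

We now use Gehring's lemma \cite{gehring}, in the form due to Giaquinta and
Modica.

\begin{lem}[{\cite[Chapter V]{gia}}]\label{l:gehring}
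Let $w\ge0$ be locally integrable on $\R$. Suppose that
$(w)_J\le b\,((\sqrt w\,)_{2J})^2$ for all compact intervals $J$. Then there are
$\e\in(0,1]$ and $b'$, depending only on $b$, such that
$(w^{1+\e})_J\le b'\,((w)_{2J})^{1+\e}$ for all such $J$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:int}]
By Lemma~\ref{l:rh} we may apply Lemma~\ref{l:gehring} with $b=c_7$. Take
$J=[0,T]$. Lemma~\ref{l:action} gives $(w)_{2J}\le C\Lambda$, and hence
$\int_0^Tw^{1+\e}\le C\Lambda^{1+\e}$. Finally $V(q)\le w$ on $[0,t]$ by
\eqref{:51}.
\end{proof}

\section{A construction of the limit dynamics}\label{s:6}

In this section $(v_k)$ is a smoothing of $u$, and
$\varphi_k^t=\varphi_{v_k}^t$. The map
$A^k_t(\psi)=\varphi_k^t\psi\varphi_k^{-t}$ is an isometric automorphism of
$\G$, and it extends to one of $\Gb$. If $F$ generates $\psi$, then
$F\circ\varphi_k^{-t}$ generates $A_t^k(\psi)$. In particular, for
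$\psi\in\G(B_R)$, the element $A^k_t(\psi)$ depends only on the restriction of
$\varphi_k^t$ to $B_R$. By \eqref{:32} it is continuous in $t$.

\begin{proof}[Proof of Theorem \ref{t:limit}]
(1) Let $\psi\in\G(B_R)$ and $|t|\le T$. Take $\theta$ from
Theorem~\ref{t:main} for $v_k$ and $v_l$. Then
$A_t^l(\psi)=\theta A_t^k(\psi)\theta^{-1}$, so by \eqref{:31}
\[
\|A_t^k(\psi)^{-1}A_t^l(\psi)\|\le2c_1\dist(v_k,v_l)^\kappa .
\]
This proves the convergence, uniformly for $|t|\le T$. Two smoothings lie in a
common class $\V$, and interlacing them gives a third smoothing. So their
limits agree.

(2) The isometries $A^k_t$ converge on the dense subgroup $\G$. Hence they
converge pointwise on $\Gb$, locally uniformly in $t$. The limit $A_t$ is an
isometric homomorphism, and $t\mapsto A_t(\psi)$ is continuous. The identity
$A^k_{t+s}=A^k_tA^k_s$ passes to the limit because the maps are isometries. In
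particular $A_{-t}$ is the inverse of $A_t$.

(3) Let $K'$ be a compact neighborhood of $\varphi_u^t(K)$ on which
$\varphi_u^{-t}$ is defined. The vector fields converge locally uniformly on
$\{r(q)>0\}$ to a smooth field. Hence $\varphi_k^t\to\varphi_u^t$ uniformly on
$K$, and $\varphi_k^{-t}\to\varphi_u^{-t}$ uniformly on $K'$. For large $k$ the
function $F\circ\varphi_k^{-t}$ is therefore supported in $K'$, and it
converges uniformly to $F\circ\varphi_u^{-t}$. Now use \eqref{:32}.

(4) Choose $k_1<k_2<\cdots$ such that $c_1\dist(v_k,v_l)^\kappa\le2^{-j}$ for
$k,l\ge k_j$. For $k\le k_1$, define $\Phi_k$ by cutting off the Hamiltonian of
$v_k$ outside a large ball which contains the trajectories of $B_R$ up to time
$t$. For $k_j<k\le k_{j+1}$ put $\Phi_k=\theta\,\Phi_{k_j}$, where $\theta$ is
given by Theorem~\ref{t:main} for $v_{k_j}$ and $v_k$. Then
$\Phi_k=\varphi^t_k$ on $B_R$, and $(\Phi_k)$ is a Cauchy sequence. For
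$\psi\in\G(B_R)$ we have $A_t^k(\psi)=\Phi_k\psi\Phi_k^{-1}$, and we let
$k\to\infty$.

Finally, $\gamma$ is a conjugation invariant norm on $\G$ which is dominated by
Hofer's norm \cite{v1,hum}. It is preserved by $A^k_t$, since on each
$\G(B_R)$ this map is conjugation by an element of $\G$. So the same arguments
apply to the $\gamma$-completion.
\end{proof}

For Theorem~\ref{t:univ} we need Banyaga's fragmentation lemma \cite{ban}: if
an open set $W\subset\Z$ is a union of open balls $W_i$, then the groups
$\G(W_i)$ generate $\G(W)$.

\begin{proof}[Proof of Theorem \ref{t:univ}]
Call a pair $(W,W')$ of open sets {\em linked} if some element of
$A_t(\G(W))$ does not commute with some element of $\G(W')$. This notion does
not depend on a smoothing.

Let $W_0$ be an open ball in $\{r(q)>0\}$. The group $\G(W_0)$ is not abelian,
so neither is $A_t(\G(W_0))$. An element which commutes with the dense subgroup
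$\G$ commutes with all of $\Gb$. Hence the pair $(W_0,\Z)$ is linked. Put
$W_0'=\Z$.

Suppose that $(W_{j-1},W'_{j-1})$ is linked. Cover each of the two sets by open
balls of radius less than $1/j$ whose closures lie in that set. By
fragmentation, one pair $(W_j,W_j')$ of these balls is linked. The nested balls
$W_j$ and $W_j'$ shrink to points $z\in W_0$ and $z'\in\Z$.

Now let $(v_k)$ be any smoothing, and fix $j$. Choose $\psi\in\G(W_j)$ and
$\psi'\in\G(W_j')$ with $[A_t(\psi),\psi']\ne\mathrm{id}$. For all large $k$ the
maps $A_t^k(\psi)$ and $\psi'$ do not commute, so their supports meet. Thus
$\varphi_k^t(W_j)\cap W_j'\ne\emptyset$ for all large $k$. Letting $j$ increase
slowly with $k$, we obtain $z_k\to z$ with $\varphi_k^t(z_k)\to z'$.

It remains to see that $z'$ has no collision. The energies of the $z_k$ are
bounded, and so are the momenta of the points $\varphi^t_k(z_k)$. Hence the
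smoothed potentials are bounded at these points. If $z'$ had a collision, they
would tend to infinity, because $\dist(v_k,u)\to0$. So $z'$ is a universal
continuation of $z$, and the ball $W_0$ was arbitrary.
\end{proof}

\section{Inverse square case}\label{s:7}

Here we prove Theorem~\ref{t:sharp}. Choose a smooth function
$f:[0,\infty)\to(0,\infty)$ such that $f'\ge0$, $f''>0$ on $[0,1)$, and
$f(y)=y$ for $y\ge1$. Then $f-yf'>0$ on $[0,1)$. Put
\[
v(x)=1/f(|x|^2),\qquad v^\delta(x)=\delta^{-2}v(x/\delta)\qquad(0<\delta\le1).
\]
The function $v^\delta$ satisfies \eqref{:22} with $\beta=2$ and $M=1$. It
equals $u=|x|^{-2}$ for $|x|\ge\delta$, and $\dist(v^\delta,u)\le\delta^2$. We
take $v_k=v^{\delta_k}$ with $\delta_k=e^{-k\pi/2}$.

The motion of the center of mass does not depend on $\delta$. So we consider
only $x=q_1-q_2$, which satisfies $\ddot x=4\nabla v^\delta(x)$. Let
$\phi^t_\delta$ be this relative flow and $\phi^t$ the unsmoothed one. With
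$\rho=|x|$, $E=\frac12|\dot x|^2-4v^\delta$ and $L=x\wedge\dot x$ we have
\begin{align}\label{:71}
\dot\rho^2=2E+\frac{8\rho^2v^\delta-L^2}{\rho^2}.
\end{align}
Let $z_0$ be the state $x=(1,0)$, $\dot x=(-2,2)$. It has $E=0$ and $L=2$, and
its unsmoothed orbit satisfies $\rho^2=1-4\tau$. Below, $z$ ranges over a small
neighborhood of $z_0$, and $b=\sqrt{8-L^2}$.

\begin{lem}\label{l:angle}
Let $\tau_\delta(z)$ be the time at which the smoothed orbit of $z$ reaches its
pericenter, and $\Theta_\delta(z)$ the angle swept until then. As $\delta\to0$,
the functions $\tau_\delta$ and $\Theta_\delta-(L/b)\log(1/\delta)$ converge
uniformly.
\end{lem}

\begin{proof}
By \eqref{:71}, the time and the angle needed to reach $\rho=\delta$ are
\[
\int_\delta^{\rho(0)}\frac{\rho\,d\rho}{\sqrt{b^2+2E\rho^2}}
\qquad\text{and}\qquad
\int_\delta^{\rho(0)}\frac{L\,d\rho}{\rho\sqrt{b^2+2E\rho^2}} .
\]
These have the stated behavior. In the region $\rho\le\delta$, rescale lengths
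by $\delta$ and times by $\delta^2$. We obtain the motion for the potential $v$
with angular momentum $L$ and energy $\delta^2E$, started at $\rho=1$. The
function $8\rho^2v-L^2$ has a positive derivative on $(0,1)$ and changes sign
there. So at zero energy the orbit reaches a non-degenerate pericenter in
finite time. By continuous dependence on the energy, this region contributes a
time $O(\delta^2)$ and a uniformly convergent angle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $\mathsf R_\vartheta$ be the rotation by $\vartheta$, and let $\bar z$ be
the state $z$ with its radial velocity reversed. An orbit is symmetric about
its pericenter, and $\tau_\delta$ is close to $1/4$. Hence, for $t$ near $1$
and small $\delta$,
\[
\phi_\delta^t(z)=\mathsf R_{2\Theta_\delta(z)}\,
\phi^{\,t-2\tau_\delta(z)}(\bar z).
\]
Let $\delta=\delta_k$ and $\delta'=\delta_{k+1}$. The flows commute with
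rotations, so it follows that
\[
\phi_\delta^{-1}\phi_{\delta'}^1(z)=\mathsf R_\vartheta\,\phi^s(z),\qquad
\vartheta=2\Theta_{\delta'}(z)-2\Theta_\delta(z),\qquad
s=2\tau_\delta(z)-2\tau_{\delta'}(z).
\]
By Lemma~\ref{l:angle}, $s\to0$ and $\vartheta\to\pi L/b$ uniformly. At $z_0$
we have $L/b=1$. Let $W\subset\Z$ be a sufficiently small ball around a state
with relative part $z_0$. Then
$g_k=\varphi^{-1}_{v_k}\varphi^1_{v_{k+1}}$ satisfies $g_k(W)\cap W=\emptyset$
for all large $k$.

Choose $\psi,\psi'\in\G(W)$ which do not commute. The map $g_k\psi g_k^{-1}$ is
supported in $g_k(W)$, so it commutes with $\psi'$. Hence
$[\psi^{-1}g_k\psi g_k^{-1},\psi']=[\psi^{-1},\psi']$, and \eqref{:31} gives
\[
\bigl\|(\varphi^1_{v_k}\psi\varphi^{-1}_{v_k})^{-1}\,
\varphi^1_{v_{k+1}}\psi\varphi^{-1}_{v_{k+1}}\bigr\|
=\|\psi^{-1}g_k\psi g_k^{-1}\|\ge\tfrac12\|[\psi^{-1},\psi']\| .
\]
The right hand side does not depend on $k$, and it is positive by
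Lemma~\ref{l:hofer}.
\end{proof}

\end{document}
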